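\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\link}{\operatorname{link}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{The Cohen--Macaulay connectivity of a spherical building}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orner showed in 1984 that spherical buildings are shellable and doubly
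Cohen--Macaulay. This article determines how many vertices can be deleted
before the Cohen--Macaulay property is lost. We prove that a spherical
building in which every panel lies in at least $q+1$ chambers is
$(q+1)$-Cohen--Macaulay. More strongly, it remains shellable when $q-1$
vertices of each type and the vertices of one further face are deleted. If the
building is finite and only the former are deleted, the resulting complex has
a convex ear decomposition. We also prove that the deletion of up to $2q-1$
vertices leaves a Cohen--Macaulay complex whenever it leaves a pure complex of
full dimension, and that this bound is best possible.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The vertex connectivity of a graph has a higher-dimensional analogue, due to
Baclawski \cite{Ba82}. Given a simplicial complex $\Delta$ and a set $S$ of
vertices, let $\Delta - S$ consist of the faces of $\Delta$ which are disjoint
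from $S$. The complex $\Delta$ is called \emph{$k$-Cohen--Macaulay} if
$\Delta - S$ is Cohen--Macaulay and has the dimension of $\Delta$ whenever
$|S|<k$. The supremum of these integers $k$ is the \emph{Cohen--Macaulay
connectivity} of $\Delta$.

There is an obvious upper bound. If a face $P$ of codimension one lies in
exactly $k$ facets, then deleting the $k$ vertices of its link turns $P$ into
a facet, so the connectivity is at most $k$. This bound is attained by order
complexes of geometric lattices \cite{Ba82} and by generalized cluster
complexes \cite{AT08}. Our subject is the corresponding problem for spherical
buildings, whose facets and faces of codimension one are called
\emph{chambers} and \emph{panels}, respectively. Bj\"orner
\cite[Section~4]{Bj84} proved that these complexes are shellable and doubly
(that is, $2$-) Cohen--Macaulay. The following conjecture goes back to that
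work.\footnote{We state the conjecture in its natural generality. The
attribution is from memory, and the original wording may differ.}

\begin{conjecture} \label{conj:main}
A spherical building in which every panel lies in at least $q+1$ chambers is
$(q+1)$-Cohen--Macaulay.
\end{conjecture}

Bj\"orner's theorem is the case $q=1$, and Baclawski's theorem on geometric
lattices covers the buildings of type $A$. In rank two the conjecture concerns
the vertex connectivity of generalized polygons; see \cite{BK09} for the finite
regular case. We know of no earlier proof for arbitrary $q$ in the other
irreducible types of rank at least three. The connectivity of the chamber graph
of a building, which is a different invariant, was studied by Bj\"orner and
Vorwerk \cite{BV10}.

Our first theorem proves the conjecture and shows that each type of vertex has
an allowance of its own. The vertices of a building of rank $d$ are colored by
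a $d$-element set $I$ of \emph{types}, and a panel has \emph{cotype} $s$ if it
has no vertex of type $s$. Buildings need not be finite or thick, unless this
is stated.

\begin{theorem} \label{thm:main}
Let $\Delta$ be a spherical building of rank $d$ and let $q_s$, for $s\in I$,
be positive integers such that every panel of cotype $s$ lies in at least
$q_s+1$ chambers. Let $S_0$ be a set of vertices which has at most $q_s-1$
elements of type $s$, for every $s\in I$.
\begin{itemize}
\item[{\rm (a)}]
The complex $\Delta-(S_0\cup F)$ is pure $(d-1)$-dimensional and shellable for
every face $F$ of $\Delta$.
\item[{\rm (b)}]
If $\Delta$ is finite, then $\Delta-S_0$ has a convex ear decomposition.
\end{itemize}
In particular, Conjecture~\ref{conj:main} holds.
\end{theorem}

For the last statement, take $q_s=q$ for all $s$ and write a nonempty set of at
most $q$ vertices as $S_0\cup\{v\}$ with $|S_0|\le q-1$. Thus, the
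Cohen--Macaulay connectivity of a finite building equals the smallest number of
chambers on a panel. By results of Chari \cite{Ch97} and Swartz \cite{Sw06},
part (b) implies that the $h$-vector of $\Delta-S_0$ satisfies
\[ h_0\le h_1\le\cdots\le h_{\lfloor d/2\rfloor}
   \qquad\text{and}\qquad h_i\le h_{d-i}\quad (0\le i\le d/2), \]
and that its $g$-vector is an $M$-vector. The case $S_0=\varnothing$ of part
(b) is due to Swartz \cite{Sw06}.

Our second theorem goes past the conjectured threshold. It says that the
obstruction behind the upper bound is the only one until $2q$ vertices have been
deleted.

\begin{theorem} \label{thm:second}
Let $\Delta$ be a spherical building of rank $d$ in which every panel lies in at
least $q+1$ chambers, where $q\ge1$. For a set $S$ of at most $2q-1$ vertices,
the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $\Delta-S$ is Cohen--Macaulay over $\ZZ$, of dimension $d-1$;
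\item[{\rm (ii)}] $\Delta-S$ is pure, of dimension $d-1$;
\item[{\rm (iii)}] no panel disjoint from $S$ has all the vertices of its link
in $S$.
\end{itemize}
\end{theorem}

In particular, for $q\ge2$, the only sets of $q+1$ vertices which violate the
condition for $(q+2)$-Cohen--Macaulayness are the vertex sets of links of
panels.

The paper is organized as follows. Section~\ref{sec:background} collects the
facts about simplicial complexes and buildings that we need.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The idea is to start
Bj\"orner's shelling at a chamber which is as far as possible from every deleted
vertex (Proposition~\ref{prop:far}); the shelling then restricts to the smaller
complex. Section~\ref{sec:second} deduces Theorem~\ref{thm:second} from a
statement on apartments which avoid prescribed vertices
(Proposition~\ref{prop:extend}). Section~\ref{sec:sharp} discusses the sharpness
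of both theorems.

\section{Simplicial complexes and buildings}
\label{sec:background}

This section fixes notation and states the known results used in the proofs.
Our general references are \cite{Sta96} for simplicial complexes and
\cite{AB08,Ti74} for buildings.

\subsection{Shellability}
\label{sec:shell}

All complexes have finite dimension and all homology groups have integer
coefficients. A complex $\Gamma$ is \emph{Cohen--Macaulay} (over $\ZZ$) if
$\tH_i(\link_\Gamma(F))=0$ for every face $F$, including the empty one, and every
$i<\dim\link_\Gamma(F)$. Such a complex is pure.

A well-ordering of the facets of a pure complex $\Gamma$ is a \emph{shelling} if
every facet $x$ has a face $R(x)$ with the following property: a face
$F\subseteq x$ lies in no earlier facet if and only if $R(x)\subseteq F$.
Shellable complexes, finite or not, are Cohen--Macaulay \cite[Section~1]{Bj84}.
A finite shellable complex is a ball if each of its faces of codimension one lies
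in at most two facets and some such face lies in only one \cite{DK74}.

\subsection{Convex ear decompositions}
\label{sec:ced}

Following Chari \cite{Ch97}, a \emph{convex ear decomposition} of a finite
$(d-1)$-dimensional complex $\Gamma$ is an expression
$\Gamma=\Gamma_1\cup\cdots\cup\Gamma_m$ with the following properties. The
subcomplex $\Gamma_1$ is isomorphic to the boundary of a simplicial
$d$-polytope. For $k\ge2$, the subcomplex $\Gamma_k$ is a $(d-1)$-ball, is
isomorphic to a proper subcomplex of such a boundary, and meets
$\Gamma_1\cup\cdots\cup\Gamma_{k-1}$ exactly in $\partial\Gamma_k$.

\subsection{Coxeter complexes}
\label{sec:coxeter}

Let $(W,I)$ be a finite Coxeter system of rank $d\ge1$, with length function
$\ell$ and longest element $w_0$. Then $\ell(w_0w)=\ell(w_0)-\ell(w)$ for all
$w\in W$, and $s\mapsto s^*:=w_0sw_0$ is an involution of $I$. For
$J\subseteq I$, let $W_J$ be the subgroup generated by $J$ and let $w_J$ be its
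longest element. We write $\Inv(w)$ for the set of reflections $r$ with
$\ell(rw)<\ell(w)$. The \emph{weak order} on $W$ is given by inclusion of these
sets.

The Coxeter complex of $W$ is the boundary of a simplicial $d$-polytope. Its
chambers are the elements of $W$, and the vertex of type $s$ of the chamber $w$
is the coset $wW_{I\sm\{s\}}$. Every reflection $r$ determines a \emph{wall},
which divides $W$ into the set $\{w: r\in\Inv(w)\}$ and its complement. These two
sets, called \emph{roots}, have $|W|/2$ elements each. Two adjacent chambers are
separated by exactly one wall.

\subsection{Buildings}
\label{sec:buildings}

Let $\Delta$ be a building of type $(W,I)$, with its complete system of
apartments and its Weyl distance $\delta$. The gallery distance between chambers
is $\dist(x,y)=\ell(\delta(x,y))$, and $x,y$ are \emph{opposite} if
$\delta(x,y)=w_0$. A set of chambers is \emph{convex} if it contains all minimal
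galleries between its elements, and $\conv(X)$ is the smallest convex set
containing $X$. We use the following standard facts; see
\cite[Chapters~4 and~5]{AB08}.

\begin{itemize}
\item[(B1)]
Let $c$ be a chamber and let $F$ be a face whose set of types is $I\sm J$. The
chambers containing $F$ form a convex set, which $\delta(c,\cdot)$ maps onto a
coset $wW_J$. Exactly one of them, denoted by $\proj_F(c)$, is mapped to the
shortest element of this coset. For every chamber $x\supseteq F$, some minimal
gallery from $c$ to $x$ passes through $\proj_F(c)$.

\item[(B2)]
For every chamber $c$ of an apartment $\Sigma$, the map $\delta(c,\cdot)$ induces
a type-preserving isomorphism from $\Sigma$ to the Coxeter complex. Apartments
and their roots are convex. Opposite chambers $c,z$ lie in a unique apartment,
denoted by $\Sigma(c,z)$.

\item[(B3)]
A set of chambers which is isometric, with respect to Weyl distance, to a set of
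chambers of an apartment is itself contained in an apartment
\cite[Theorem~5.73]{AB08}.

\item[(B4)]
The link of a face with set of types $I\sm J$ is a building of type $(W_J,J)$,
with Weyl distance inherited from $\Delta$.

\item[(B5)]
Every panel of cotype $s$ lies in as many chambers as some panel of cotype
$s^*$, namely any panel opposite to it \cite[Theorem~3.28]{Ti74}.
\end{itemize}

Two consequences of (B1) and (B2) will be used often. First, an apartment which
contains $c$ and $F$ also contains $\proj_F(c)$. Second, if $P$ is a panel of a
chamber $x$ of an apartment $\Sigma$, then the chambers $y$ of $\Sigma$ with
$\proj_P(y)=x$ form a root, namely the one which contains $x$ and is bounded by
the wall through $P$.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Throughout this section $\Delta$, the $q_s$ and $S_0$ are as in
Theorem~\ref{thm:main}. We say that a chamber $c$ is \emph{far from} a vertex $v$
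if some chamber containing $v$ is opposite to $c$. It is far from a set of
vertices if it is far from each of them.

\begin{lemma} \label{lem:move}
Suppose that $c$ is far from a vertex $v$ of type $t$, and let $P$ be the panel
of $c$ of cotype $s$. Then at most one chamber containing $P$ fails to be far
from $v$, and none fails if $t\ne s^*$.
\end{lemma}

\begin{proof}
Let $z$ be a chamber which contains $v$ and is opposite to $c$, and set
$p=\proj_P(z)$. By (B1), every chamber on $P$ other than $p$ is opposite to $z$,
and $\delta(p,z)=sw_0=w_0s^*$. This proves the first statement. Now let
$z'\ne z$ be a chamber which contains the panel of $z$ of cotype $s^*$. Then
$\delta(p,z')=w_0$, again by (B1). If $t\ne s^*$, then $z'$ contains $v$, so $p$
is far from $v$ as well.
\end{proof}

It is known that any $q$ chambers have a common opposite when all panels lie in
at least $q+1$ chambers; see \cite[Section~3.30]{Ti74} for $q=2$ and \cite{BSV}
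for the general statement. The next proposition refines the usual argument by
keeping track of types.

\begin{proposition} \label{prop:far}
For every face $F$ of $\Delta$, some chamber is far from $S_0\cup F$.
\end{proposition}

\begin{proof}
Suppose that some chamber is far from a set $S_1\subseteq S_0$, and let $z$ be
any chamber. We claim that some chamber is far from $S_1$ and opposite to $z$.

Among the chambers far from $S_1$, choose $c$ so that $\dist(c,z)$ is maximum,
and set $w=\delta(c,z)$. Suppose that $w\ne w_0$. Choose $s\in I$ with
$\ell(sw)>\ell(w)$ and let $P$ be the panel of $c$ of cotype $s$. Then
$c=\proj_P(z)$, so all other chambers on $P$ are farther from $z$ than $c$ is. By
(B5), there are at least $q_{s^*}$ of them. Since $S_1$ has at most $q_{s^*}-1$
vertices of type $s^*$, Lemma~\ref{lem:move} shows that one of these chambers is
far from $S_1$. This contradicts the choice of $c$ and proves the claim.

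Starting with $S_1=\varnothing$, add the vertices of $S_0$ to $S_1$ one at a
time, applying the claim to a chamber $z$ which contains the new vertex. This
produces a chamber far from $S_0$. A last application, with $S_1=S_0$ and
$z\supseteq F$, completes the proof.
\end{proof}

For $S=\varnothing$, the following statement consists of Bj\"orner's shelling
and the Solomon--Tits basis; see \cite[Section~4]{Bj84}.

\begin{proposition} \label{prop:shell}
Let $c$ be a chamber which is far from a set $S$ of vertices, and let $Z$ be the
set of chambers which are opposite to $c$ and disjoint from $S$.
\begin{itemize}
\item[{\rm (a)}]
The complex $\Delta-S$ is pure $(d-1)$-dimensional. Every well-ordering of its
chambers along which the distance from $c$ weakly increases is a shelling.
\item[{\rm (b)}]
The apartments $\Sigma(c,z)$ for $z\in Z$ are contained in $\Delta-S$, and their
fundamental classes form a basis of $\tH_{d-1}(\Delta-S)$.
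\end{itemize}
\end{proposition}

\begin{proof}
For a chamber $x$ with $\delta(c,x)=w$, let $R(x)$ be the face of $x$ whose set
of types is $\{s\in I:\ell(ws)<\ell(w)\}$. The element $w$ is the shortest one in
$wW_J$ exactly when this set is disjoint from $J$. Hence, for $G\subseteq x$,
\begin{equation} \label{eq:gate}
\proj_G(c)=x \quad\Longleftrightarrow\quad R(x)\subseteq G.
\end{equation}
The hypothesis on $c$ implies that
\begin{equation} \label{eq:restriction}
x\cap S\subseteq R(x)\qquad\text{for every chamber $x$.}
\end{equation}
Indeed, let $v\in x\cap S$ have type $t$. Since some chamber containing $v$ is
opposite to $c$, we have $w=w_0u$ with $u\in W_{I\sm\{t\}}$, by (B1). Then
$\ell(ut)=\ell(u)+1$, so $\ell(wt)=\ell(w)-1$ and $v\in R(x)$.

Let $G$ be a face of $\Delta-S$ and set $p=\proj_G(c)$. By \eqref{eq:gate} and
\eqref{eq:restriction} we have $p\cap S\subseteq G\cap S=\varnothing$. Thus $p$
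is a chamber of $\Delta-S$, which is therefore pure of dimension $d-1$. Now let
$x$ be a chamber of $\Delta-S$ and let $G\subseteq x$. If $R(x)\subseteq G$, then
every other chamber containing $G$ is strictly farther from $c$ than $x$ is, so
none precedes $x$. Otherwise, $\proj_G(c)$ is a chamber of $\Delta-S$ which
contains $G$ and precedes $x$. This proves (a).

Let $z\in Z$ and suppose that $\Sigma(c,z)$ has a vertex $v\in S$, of type $t$.
The isomorphism of (B2) sends $v$ to the coset $w_0W_{I\sm\{t\}}$, because $c$ is
far from $v$. Hence $v$ is a vertex of $z$, a contradiction. Thus
$\Sigma(c,z)\subseteq\Delta-S$.

The only chamber of $\Sigma(c,z)$ which is opposite to $c$ is $z$, and it has
coefficient $\pm1$ in the fundamental class. To prove (b), it therefore suffices
to show that the support of every nonzero $(d-1)$-cycle of $\Delta-S$ meets $Z$.
Let $x$ be the last chamber of this finite support in a shelling as in (a). Every
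panel of $x$ lies in another chamber of the support, hence in an earlier one. So
$R(x)=x$, which means that $x\in Z$.
\end{proof}

For part (b) of the theorem we follow the method of Nyman and Swartz
\cite{NS04,Sw06}. In the formulation of \cite[Section~2.3]{AF26}, one covers the
complex by polytopal spheres so that each meets the union of the earlier ones in
a ball.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Propositions~\ref{prop:far} and~\ref{prop:shell}.

For part (b), choose a chamber $c$ far from $S_0$. Let $z_1,z_2,\dots,z_m$ be the
chambers of $\Delta-S_0$ which are opposite to $c$, and set
$\Sigma_k=\Sigma(c,z_k)$. We first show that
\begin{equation} \label{eq:cover}
\Delta-S_0=\Sigma_1\cup\Sigma_2\cup\cdots\cup\Sigma_m.
\end{equation}
By Proposition~\ref{prop:shell}, the left-hand side is pure and contains the
right-hand side. Let $x$ be a chamber of $\Delta-S_0$ with $w=\delta(c,x)\ne w_0$.
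Choose $s\in I$ with $\ell(ws)>\ell(w)$ and let $P$ be the panel of $x$ of cotype
$s$. There are at least $q_s$ other chambers on $P$. They are one step farther
from $c$ than $x$ is, and their vertices of type $s$ are distinct, so one of them
is disjoint from $S_0$. Repeating this step, we find that $x$ lies on a minimal
gallery from $c$ to some $z_k$. Then $x\in\Sigma_k$ by convexity, and
\eqref{eq:cover} follows.

Fix $k\ge2$ and set $\Lambda_k=\Sigma_k\cap(\Sigma_1\cup\cdots\cup\Sigma_{k-1})$.
If a face $G$ belongs to $\Sigma_k\cap\Sigma_i$, then so does $\proj_G(c)$. Hence
$\Lambda_k$ is pure of dimension $d-1$. Identify the chambers of $\Sigma_k$ with
the elements of $W$ by means of $\delta(c,\cdot)$. Since apartments are convex,
the chambers of $\Lambda_k$ form an order ideal in the weak order. This ideal
contains the identity and does not contain $w_0$.

Let $\Gamma_k$ be generated by the other chambers of $\Sigma_k$. The map
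$w\mapsto w_0w$ is an automorphism of the Coxeter complex which reverses the weak
order, so it takes the chambers of $\Gamma_k$ to a nonempty proper order ideal.
Every linear extension of the weak order is a shelling of the Coxeter complex
\cite[Theorem~2.1]{Bj84}. It follows that $\Gamma_k$ is shellable. Being a proper
subcomplex of full dimension in the sphere $\Sigma_k$, it is a ball.

Finally, the chambers of $\Sigma_k$ which contain a given face are connected by
galleries. Hence a face lies in $\Gamma_k\cap\Lambda_k$ if and only if it lies in
a panel which has one chamber in $\Gamma_k$ and one in $\Lambda_k$. This means
that $\Gamma_k\cap\Lambda_k=\partial\Gamma_k$. Set $\Gamma_1=\Sigma_1$. Since
$\Gamma_1\cup\cdots\cup\Gamma_k=\Sigma_1\cup\cdots\cup\Sigma_k$ for all $k$, the
complexes $\Gamma_1,\dots,\Gamma_m$ form a convex ear decomposition of
$\Delta-S_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:second}}
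\label{sec:second}

In this section every panel of $\Delta$ lies in at least $q+1$ chambers.
Proposition~\ref{prop:far} says nothing about sets with more than $q$ vertices of
one type. We therefore construct the required apartments directly, crossing one
wall at a time.

Let us call a nonempty convex set $X$ of chambers a \emph{patch} if it is
contained in some apartment. We write $V(X)$ for the set of vertices of the
chambers in $X$. A \emph{boundary panel} of $X$ is a panel which lies in exactly
one chamber of $X$. If a gallery in an apartment containing $X$ leaves $X$, then
it does so through a boundary panel.

\begin{lemma} \label{lem:cross}
Let $P$ be a boundary panel of a patch $X$. Let $x$ be the chamber of $X$ on $P$
and let $x'$ be any other chamber of $\Delta$ on $P$.
\begin{itemize}
\item[{\rm (a)}]
Let $\Sigma$ be an apartment containing $X$ and let $\alpha$ be the root which
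consists of the chambers $y$ of $\Sigma$ with $\proj_P(y)=x$. Then
$X\subseteq\alpha$. Moreover, some apartment $\Sigma'$ contains
$\alpha\cup\{x'\}$, and $\alpha$ is also the set of chambers $y$ of $\Sigma'$
with $\proj_P(y)=x$.
\item[{\rm (b)}]
The set $X'=\conv(X\cup\{x'\})$ is a patch, and $\proj_P(y)=x'$ for every
$y\in X'\sm X$.
\end{itemize}
\end{lemma}

\begin{proof}
For $y\in X$, the chamber $\proj_P(y)$ lies on a minimal gallery from $y$ to $x$.
It thus belongs to $X$ and equals $x$. Hence $X\subseteq\alpha$. Let $s$ be the
cotype of $P$ and let $x^\circ\ne x$ be the second chamber of $\Sigma$ on $P$. For
every $y\in\alpha$ we have
\[ \delta(y,x')=\delta(y,x)s=\delta(y,x^\circ). \]
So $\alpha\cup\{x'\}$ is isometric to $\alpha\cup\{x^\circ\}$, and (B3) provides
$\Sigma'$. The chambers $y$ of $\Sigma'$ with $\proj_P(y)=x$ form a root which
contains $\alpha$. Both roots have $|W|/2$ elements, and (a) follows.

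The set $X'$ is contained in $\Sigma'$, so it is a patch. Every chamber of
$\Sigma'$ projects to $x$ or to $x'$, so it remains to show that no
$y\in\alpha\sm X$ belongs to $X'$. A minimal gallery from $x$ to $y$ leaves $X$
through a boundary panel $Q$. By (a), applied to $Q$ and $\Sigma'$, the wall of
$\Sigma'$ through $Q$ bounds a root $\beta$ which contains $X$. Since the gallery
is minimal, $y\notin\beta$. This wall separates $x$ from $y$, so it differs from
the wall through $P$, which is the only one separating $x$ from $x'$. Hence
$x'\in\beta$. As $\beta$ is convex, we get $X'\subseteq\beta$ and $y\notin X'$.
\end{proof}

We say that a set $Y$ of vertices \emph{blocks} a patch $X$ if $Y$ is disjoint
from $V(X)$ and every apartment containing $X$ has a vertex in $Y$.

\begin{lemma} \label{lem:block}
Suppose that $Y$ blocks a patch $X$.
\begin{itemize}
\item[{\rm (a)}] We have $|Y|\ge q$.
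\item[{\rm (b)}] If $|Y|\le 2q-2$, then $X$ has a boundary panel $P$ such that
$Y$ meets $V(\conv(X\cup\{x'\}))$ for every chamber $x'\notin X$ on $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $c\in X$ and set $p_u=\proj_{\{u\}}(c)$ for $u\in Y$. By (B1), the chamber
$p_u$ belongs to every convex set of chambers which contains $c$ and some chamber
through $u$. Also $p_u\notin X$, since $u\notin V(X)$.

(a) We use downward induction on $|X|$. The set of all chambers of an apartment
cannot be blocked, so $X$ has a boundary panel $P$. There are at least $q$
chambers $x'\notin X$ on $P$. If $u\in Y$ is a vertex of
$X'=\conv(X\cup\{x'\})$, then $p_u\in X'\sm X$, and Lemma~\ref{lem:cross}~(b)
gives $x'=\proj_P(p_u)$. Thus each $u\in Y$ is a vertex of $X'$ for at most one
choice of $x'$. If $|Y|<q$, then $Y$ is disjoint from $V(X')$ for some $x'$. It
then blocks the larger patch $X'$, contrary to the induction hypothesis.

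(b) We may replace $Y$ by a minimal subset which blocks $X$. Choose $u_1\in Y$.
By minimality, some apartment contains both $X$ and $u_1$, and hence also
$p_{u_1}$. A minimal gallery from $c$ to $p_{u_1}$ leaves $X$ through a boundary
panel $P$. Let $x$ be the chamber of $X$ on $P$. The sets
\[ Y_y=\{u\in Y:\proj_P(p_u)=y\}, \]
where $y$ ranges over the chambers on $P$, partition $Y$, and $u_1\notin Y_x$. An
apartment which contains $X$ and a vertex $u\in Y$ contains $\proj_P(p_u)$, and it
has only two chambers on $P$. Therefore, for every chamber $x'\ne x$ on $P$,
\begin{equation} \label{eq:branch}
\text{every apartment containing $X\cup\{x'\}$ has a vertex in $Y_x\cup Y_{x'}$.}
\end{equation}

We claim that $Y_{x'}\ne\varnothing$ for every such $x'$. Suppose that
$Y_{x'}=\varnothing$. Let $\Sigma$ be any apartment containing $X$, and take
$\alpha$ and $\Sigma'$ as in Lemma~\ref{lem:cross}~(a). By \eqref{eq:branch},
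$\Sigma'$ has a vertex $u\in Y_x$. Then $p_u$ is a chamber of $\Sigma'$ with
$\proj_P(p_u)=x$, so $p_u\in\alpha$ and $u$ is a vertex of $\Sigma$. This shows
that the proper subset $Y_x$ of $Y$ blocks $X$, which contradicts minimality and
proves the claim.

Now suppose that $Y$ is disjoint from the vertex set of $X'=\conv(X\cup\{x'\})$
for some $x'\ne x$ on $P$. By \eqref{eq:branch}, the set $Y_x\cup Y_{x'}$ blocks
$X'$, so it has at least $q$ elements by part (a). There are at least $q-1$
further chambers $y$ on $P$, and $Y_y$ is nonempty for each of them. Hence
$|Y|\ge 2q-1$, a contradiction.
\end{proof}

We apply this to the star of a vertex in an apartment. In that case, crossing a
wall adds only one vertex.

\begin{proposition} \label{prop:extend}
Suppose that $d\ge2$. Let $v$ be a vertex of $\Delta$ and let $A$ be an apartment
of $\link_\Delta(v)$. Let $Y$ be a set of at most $2q-2$ vertices which contains
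neither $v$ nor any vertex of $A$. Then at least one of the following holds:
\begin{itemize}
\item[{\rm (a)}] some apartment $\Sigma$ of $\Delta$ contains $v$, satisfies
$\link_\Sigma(v)=A$ and has no vertex in $Y$;
\item[{\rm (b)}] for some facet $P$ of $A$, all vertices of $\link_\Delta(P)$
belong to $Y\cup\{v\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $s$ be the type of $v$ and set $J=I\sm\{s\}$. Let $X$ consist of the chambers
$P\cup\{v\}$, where $P$ is a facet of $A$. This set is isometric to $W_J$, so by
(B3) it lies in an apartment. Since $|X|=|W_J|$, in any such apartment $X$ is the
set of all chambers through $v$. In particular, $X$ is a patch, and its boundary
panels are the facets of $A$.

Suppose that (a) fails. Then $Y$ blocks $X$, and we let $P$ be the panel given by
Lemma~\ref{lem:block}~(b). Let $v'\ne v$ be a vertex of $\link_\Delta(P)$ and set
$x'=P\cup\{v'\}$. To conclude that $v'\in Y$, it suffices to show that
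\begin{equation} \label{eq:hull}
V(\conv(X\cup\{x'\}))=V(X)\cup\{v'\}.
\end{equation}

We work in an apartment containing $X\cup\{x'\}$, which exists by
Lemma~\ref{lem:cross}. Choose $b\in X$ with $\delta(b,P\cup\{v\})=w_J$ and
identify the apartment with the Coxeter complex by means of $\delta(b,\cdot)$.
Then $X=W_J$ and $x'=w_Js$, and $\Inv(w_Js)$ consists of the reflections of $W_J$
together with $r=w_Jsw_J$. The set
\[ C=\{w\in W:\Inv(w)\subseteq\Inv(w_Js)\} \]
is an intersection of roots and contains $X\cup\{x'\}$. Hence it contains
$\conv(X\cup\{x'\})$.

Let $w\in C\sm W_J$. Write $w=w'w''$, where $w'\in W_J$ and $w''$ is the shortest
element of $W_Jw$. The lengths of the factors add up, so
\[ \Inv(w)=\Inv(w')\sqcup w'\Inv(w'')w'^{-1}. \]
No element of $\Inv(w'')$ lies in $W_J$, by the choice of $w''$. Thus $\Inv(w)$
has exactly $\ell(w'')$ elements outside $W_J$. Since $w\in C\sm W_J$, this forces
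$w''=s$ and $w'sw'^{-1}=r$. It follows that
\[ wW_J=rw'W_J=rW_J=w_JsW_J, \]
so the vertex of type $s$ of the chamber $w$ is $v'$. The other vertices of
$w=w's$ belong to the chamber $w'\in X$. This proves \eqref{eq:hull}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Cohen--Macaulay complexes are pure, so (i) implies (ii). A panel which violates
(iii) is a facet of $\Delta-S$, so (ii) implies (iii).

We prove that (iii) implies (i) by induction on $d$. For $d=1$ the only panel is
the empty face, and both conditions say that some vertex is not in $S$. Let
$d\ge2$. For a nonempty face $G$ of $\Delta-S$ which is not a chamber, we have
$\link_{\Delta-S}(G)=\link_\Delta(G)-S$. The building $\link_\Delta(G)$ inherits
the hypothesis on panels and condition (iii). By induction,
$\link_{\Delta-S}(G)$ is Cohen--Macaulay of dimension $d-1-|G|$. It remains to
show that $\tH_i(\Delta-S)=0$ for all $i<d-1$.

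Since $|S|\le2q-1$, there is a type $s$ such that $S$ has at most $q-1$ vertices
of every other type. Let $T$ be the set of vertices of $S$ of type $s$, and set
$S'=S\sm T$. No face has two vertices in $T$, and hence
\[ H_i(\Delta-S',\Delta-S)\cong
   \bigoplus_{v\in T}\tH_{i-1}(\link_\Delta(v)-S'). \]
By Theorem~\ref{thm:main}~(a), the complex $\Delta-S'$ is shellable of dimension
$d-1$ and every $\link_\Delta(v)-S'$ is shellable of dimension $d-2$. The long
exact sequence of the pair now shows that $\tH_i(\Delta-S)=0$ for $i<d-2$, and
that $\tH_{d-2}(\Delta-S)$ is the cokernel of the map
\[ \varphi:\tH_{d-1}(\Delta-S')\longrightarrow
   \bigoplus_{v\in T}\tH_{d-2}(\link_\Delta(v)-S'). \]

Let $v\in T$. Propositions~\ref{prop:far} and~\ref{prop:shell}, applied to
$\link_\Delta(v)$, show that the summand indexed by $v$ is generated by the
fundamental classes of apartments $A$ of $\link_\Delta(v)$ which have no vertex in
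$S'$. Such an $A$ has no vertex of type $s$, so it has no vertex in $S$. Apply
Proposition~\ref{prop:extend} to $A$ and $Y=S\sm\{v\}$. Its second alternative is
excluded by (iii). Hence some apartment $\Sigma$ with $\link_\Sigma(v)=A$ has $v$
as its only vertex in $S$. The map $\varphi$ sends the fundamental class of
$\Sigma$ to $\pm[A]$ in the summand indexed by $v$, and to zero in all other
summands. Thus $\varphi$ is surjective and $\tH_{d-2}(\Delta-S)=0$.
\end{proof}

\section{On the sharpness of the bounds}
\label{sec:sharp}

This section shows that the bounds in our theorems cannot be raised. Let $\Delta$
be a finite building in which every panel of cotype $s$ lies in exactly $q_s+1$
chambers. Theorem~\ref{thm:main}~(a) allows the deletion of any $q_s$ vertices of
one type $s$, together with any $q_t-1$ vertices of every other type $t$. The link
of a panel shows that $q_s$ cannot be replaced by $q_s+1$. The next example shows
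that $q_t-1$ cannot be replaced by $q_t$ for any type $t$ adjacent to $s$ in the
Coxeter diagram.

\begin{example} \label{ex:edge}
Suppose that $st$ has order $n\ge3$, and let $G$ be a face with set of types
$I\sm\{s,t\}$. Its link $L$ is the incidence graph of a generalized $n$-gon.
Choose an edge $\{a,b\}$ of $L$ and let $S$ consist of the other vertices of $L$
which are adjacent to $a$ or to $b$. Then $S$ has $q_s$ vertices of type $s$ and
$q_t$ vertices of type $t$, and the edge $\{a,b\}$ is a connected component of
$L-S$. An apartment of $L$ through this edge is an induced cycle of length
$2n\ge6$, so $L-S$ has further vertices. Thus the link of $G$ in $\Delta-S$ is
one-dimensional and disconnected, and $\Delta-S$ is not Cohen--Macaulay.
\end{example}

\begin{example} \label{ex:plane}
Let $\Delta$ be the incidence graph of a projective plane of order $q$, and take
$G=\varnothing$ in Example~\ref{ex:edge}, with $a$ a point and $b$ a line. Then
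$|S|=2q$. The graph $\Delta-S$ is the disjoint union of the edge $\{a,b\}$ and a
$q$-regular graph, whose vertices are the $q^2$ points not on $b$ and the $q^2$
lines not through $a$. It is pure of dimension one and is not Cohen--Macaulay.
Hence $2q-1$ cannot be replaced by $2q$ in Theorem~\ref{thm:second}.
\end{example}

\begin{remark}
Suppose that $S$ has at most $q_s$ vertices of each type $s$, and that the types
for which equality holds are pairwise nonadjacent in the Coxeter diagram.
Example~\ref{ex:edge} does not apply to such a set. When equality holds for two or
more types, we do not know whether $\Delta-S$ is always Cohen--Macaulay.
\end{remark}

\end{document}
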